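\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Id}{Id}
\numberwithin{equation}{section}

\title{\bfseries Positive First Chern Degree\\by Doubling a One-Holed Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short topological proof of Wu's theorem that closed aspherical symplectic manifolds of positive first Chern degree exist in all even real dimensions from ten on. The required flat torus bundles come from doubling a bundle over a one-holed torus along an explicit integer matrix. Their Chern class is controlled by the fact that a M\"obius band makes an odd number of half-turns, and no arithmetic Fuchsian group is needed. The base turns out to have genus two. A variant of the gluing also gives a counterexample to the symplectic uniruledness question of Boucksom--Demailly--P\u{a}un--Peternell in real dimension eight.
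\end{abstract}

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 53D35; Secondary 53D12, 57R20.

\noindent\textbf{Keywords.}
First Chern degree; flat torus bundles; Maslov index.

\section{Introduction}

The \emph{first Chern degree} of a closed symplectic manifold $(M^{2n},\omega)$ is the number
\[
 \bigl\langle c_1(M,\omega)\smile[\omega]^{n-1},[M]\bigr\rangle,
\]
where $c_1$ is computed with any compatible almost complex structure. Boucksom--Demailly--P\u{a}un--Peternell \cite[Question~5.3]{BDPP13} asked whether $M$ must be covered by pseudoholomorphic spheres when this number is positive. Wu \cite{Wu26} showed that there need not be any such sphere. Our purpose is to give a simpler proof of that result, in the following full form.

\begin{theorem}[Wu]\label{thm:main}
One can choose a compact Riemann surface $\Sigma$ of genus $g\ge2$ and, for each $n\ge5$, a smooth $T^{2n-2}$-bundle $p_n:X_n\to\Sigma$ with a symplectic form $\omega_n$ on its closed connected total space, so that:
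\begin{enumerate}
 \item $X_n$ has universal cover diffeomorphic to $\HH\times\R^{2n-2}$, and so is aspherical;
 \item $c_1(X_n,\omega_n)=p_n^*c_1(K_\Sigma)$ in $H^2(X_n;\Z)$;
 \item the first Chern degree of $(X_n,\omega_n)$ equals $9(n-1)!(2g-2)>0$.
\end{enumerate}
No $\omega_n$-tame almost complex structure admits a nonconstant pseudoholomorphic map $\mathbb P^1\to X_n$.
\end{theorem}

The factor $9$ is the symplectic volume of a fiber, which we normalize to agree with \cite{Wu26}.

\medskip
\noindent\textbf{The construction.}
By a \emph{lattice bundle} we mean a flat real vector bundle with a parallel symplectic form and a parallel lattice of full rank. Its \emph{degree} over a closed oriented surface is its first Chern number for a compatible complex structure. As in \cite{Wu26}, the theorem follows quickly once there is a lattice bundle of rank four and degree $2g-2$ over a surface of genus $g\ge2$. Wu obtains one from a quaternion division algebra. That route uses the cocompactness theorem for the norm-one group of an order, a torsion-free congruence subgroup, and a computation with automorphy factors to find the Chern class and its sign.

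We start instead from a one-holed torus. Its fundamental group is free, so any two matrices in $\SL_2(\Z)$ define a lattice bundle over it. We take a pair whose commutator has distinct negative eigenvalues. An eigenline then sweeps out a M\"obius band over the boundary, so its Maslov index $\mu$ is odd, and we orient the surface to make $\mu$ positive. The sum of two copies of the bundle, suitably weighted, has an integral anti-symplectic involution over the boundary. Doubling along this involution gives a lattice bundle of degree $2\mu$, which is all that is required. The proof uses only matrix multiplication and winding numbers.

The passage from a lattice bundle to the manifolds $X_n$ follows Wu, and the symplectic form is an instance of Thurston's construction \cite{Thurston76}. The rank-four bundle corresponds to a maximal representation of a surface group. Such representations into $\Sp(4k,\Z)$ were known to Toledo, as reported in \cite{BILW05}; see also Audibert \cite{Audibert23}. Over $\R$, it is a familiar idea to glue representations and add their relative characteristic numbers \cite{Goldman88,BIW10}, and doubles of maximal representations appear in Fanoni--Pozzetti \cite{FP16}. Our contribution is to carry out the doubling over $\Z$ and to observe that a parity argument suffices. None of these earlier results is used in the proof of Theorem~\ref{thm:main}.

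Section~\ref{sec:matrix} gives the gluing matrix, Section~\ref{sec:double} computes the degree of the double, and Section~\ref{sec:bundle} completes the proof. Section~\ref{sec:scope}, which is not needed for the theorem, shows that $g=2$ and constructs an example in real dimension eight, a case left open in \cite{Wu26}.

\section{An integral anti-symplectic involution}\label{sec:matrix}

Let $\varepsilon(x,y)=\det(x,y)$ be the area form of $\R^2$, and consider the following elements of $\SL_2(\Z)$:
\[
 A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
 B=\begin{pmatrix}1&1\\2&3\end{pmatrix},\qquad
 C=ABA^{-1}B^{-1}=\begin{pmatrix}-15&7\\-13&6\end{pmatrix}.
\]
The trace of $C$ is $-9$, so its eigenvalues are real and negative. Fix an eigenline $\ell\subset\R^2$. Put $D=C-C^{-1}$. Since $C+C^{-1}=-9\Id$ and $C$ preserves $\varepsilon$, we have
\begin{equation}\label{eq:D}
 D^2=77\Id,\qquad \varepsilon(Dx,y)=-\varepsilon(x,Dy).
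\end{equation}
Thus $D/\sqrt{77}$ is a reflection commuting with $C$. It is not integral, but it has an integral substitute on two copies of the plane.

\begin{lemma}\label{lem:G}
Give $\R^2\oplus\R^2$ the symplectic form $\Omega=\varepsilon\oplus76\,\varepsilon$, and set
\[
 G(x,y)=(Dx-76y,\;x-Dy).
\]
Then $G$ commutes with $C\oplus C$, maps each of $\Z^4$ and $\ell\oplus\ell$ onto itself, and satisfies $G^*\Omega=-\Omega$.
\end{lemma}

\begin{proof}
The blocks of $G$ are integer polynomials in $C^{\pm1}$, and $G^2=(77-76)\Id=\Id$ by \eqref{eq:D}. This gives every assertion but the last. For the last, expand
\[
 \varepsilon(Dx-76y,\,Dx'-76y')+76\,\varepsilon(x-Dy,\,x'-Dy').
\]
By \eqref{eq:D}, the mixed terms cancel and $D^*\varepsilon=-77\varepsilon$. What remains is
\[
 (76-77)\,\varepsilon(x,x')+76(76-77)\,\varepsilon(y,y')=-\Omega\bigl((x,y),(x',y')\bigr).\qedhere
\]
\end{proof}

\section{The double and its Chern class}\label{sec:double}

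\subsection{The boundary Maslov index}

We recall a standard winding number; compare \cite[Appendix~C.3]{MS12}. Let $E$ be a symplectic vector bundle of rank $2m$ over a compact connected oriented surface $S$ with nonempty boundary. Let $L\subset E|_{\partial S}$ be a Lagrangian subbundle, and choose a compatible complex structure $J$ on $E$. For an orthonormal basis $e_1,\dots,e_m$ of a fiber of $L$, the element $(e_1\wedge\dots\wedge e_m)^{\otimes2}$ of $(\det_\C E)^{\otimes2}$ is nonzero and independent of the basis. This defines a nowhere vanishing section over $\partial S$.

The \emph{Maslov index} $\mu(E,L)$ is the signed number of zeros of a generic extension of this section to $S$. Equivalently, it is the winding number of the section along $\partial S$, measured in any trivialization over $S$. It does not depend on $J$, because any two choices are homotopic. The definition gives the following rules.
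\begin{itemize}
 \item[(a)] The index is additive under direct sums. It is unchanged when the symplectic form is multiplied by a positive constant.
 \item[(b)] Reversing the orientation of $S$ changes its sign. So does negating the symplectic form, which replaces $J$ by $-J$ and conjugates the line bundle.
 \item[(c)] If $E$ is defined over a closed oriented surface, cut into pieces along circles over which $L$ is given, then the indices of the pieces add up to $2\deg E$. Indeed, the extensions fit together into a section of $(\det_\C E)^{\otimes2}$.
 \item[(d)] If $m=1$, $\partial S$ is connected and $L$ is a M\"obius band, then the index is odd. Indeed, in a unitary trivialization over $S$ we have $L=e^{\ii\theta}\R$, the section is $e^{2\ii\theta}$, and $\theta$ changes by an odd multiple of $\pi$ around $\partial S$.
\end{itemize}

\subsection{Gluing the two halves}

\begin{proposition}\label{prop:E}
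Some compact Riemann surface $\Sigma$ of genus $g\ge2$ carries a lattice bundle $E$ of rank four with $c_1(E)=c_1(K_\Sigma)$ in $H^2(\Sigma;\Z)$.
\end{proposition}

\begin{proof}
Let $S$ be a torus with an open disc removed. Its fundamental group is freely generated by two loops $\alpha,\beta$ whose commutator is the boundary loop. Sending them to $A,B$ defines a lattice bundle $(F,\varepsilon)$ of rank two over $S$, with boundary monodromy $C$. The eigenline $\ell$ extends to a parallel line subbundle of $F|_{\partial S}$, also denoted by $\ell$. This is a M\"obius band because its eigenvalue is negative. By (d), the integer $\mu=\mu(F,\ell)$ is odd. By (b), we may orient $S$ so that $\mu\ge1$.

Let $\overline S$ be a copy of $S$ with the opposite orientation, so that $\Sigma_0=S\cup_\partial\overline S$ is a closed oriented surface of genus two. Take the lattice bundles
\[
 (F\oplus F,\;\Omega)\ \text{ over }S,\qquad (F\oplus F,\;-\Omega)\ \text{ over }\overline S.
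\]
By Lemma~\ref{lem:G}, $G$ extends to a parallel isomorphism between their restrictions to the boundary circle. It matches the lattices, the symplectic forms, and the Lagrangian subbundles $\ell\oplus\ell$. Gluing by $G$ therefore gives a lattice bundle $E_0$ over $\Sigma_0$, with a Lagrangian subbundle over that circle.

The Maslov index over $S$ is $2\mu$, by (a). The index over $\overline S$ is also $2\mu$, since the two sign changes in (b) cancel. Hence (c) gives
\[
 \deg E_0=2\mu.
\]

Now let $\Sigma$ be a compact Riemann surface of genus $g=\mu+1\ge2$. Collapsing $g-2$ handles gives a smooth map $f:\Sigma\to\Sigma_0$ of degree one. The lattice bundle $E=f^*E_0$ has degree $2\mu=2g-2=\deg K_\Sigma$, and the degree determines a class in $H^2(\Sigma;\Z)\simeq\Z$.
\end{proof}

\section{The torus bundles and the main theorem}\label{sec:bundle}

The next lemma is the part of the argument that we share with \cite{Wu26}.

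\begin{lemma}\label{lem:torus}
Let $V$ be a lattice bundle of rank $2m$ over a compact Riemann surface $\Sigma$ of genus $g\ge2$, and let $p:X\to\Sigma$ be the $T^{2m}$-bundle obtained by dividing $V$ by its lattice. Then $X$ is closed and connected, with universal cover $\HH\times\R^{2m}$. For each $v>0$, it has a symplectic form $\omega$ with
\begin{align}
 c_1(X,\omega)&=p^*\bigl(c_1(V)-c_1(K_\Sigma)\bigr)\quad\text{in }H^2(X;\Z),\label{eq:c1}\\
 \bigl\langle c_1(X,\omega)\smile[\omega]^m,[X]\bigr\rangle&=v\,m!\,\bigl(\deg V-(2g-2)\bigr).\label{eq:degree}
\end{align}
For any $\omega$-tame almost complex structure, all pseudoholomorphic spheres in $X$ are constant.
\end{lemma}

\begin{proof}
The base and fiber are closed and connected, hence so is $X$. The pullback of $V$ to the universal cover $\HH$ of $\Sigma$ is trivial as a flat bundle. So $X$ is covered by $\HH\times T^{2m}$, and thus by $\HH\times\R^{2m}$.

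Multiply the symplectic form of $V$ by a positive constant so that the torus fibers have symplectic volume $v$. This does not change $c_1(V)$. In flat local trivializations, the transition maps of $X$ are constant linear symplectomorphisms of the torus. The fiber form therefore defines a closed two-form $\eta$ on $X$, and the local product structures define a splitting
\[
 TX=p^*T\Sigma\oplus p^*V.
\]
Let $\sigma$ be a positive area form on $\Sigma$. The closed form $\omega=p^*\sigma+\eta$ is the direct sum of the symplectic forms of the two summands. So it is symplectic, and \eqref{eq:c1} holds. If a two-form $\kappa$ on $\Sigma$ represents $c_1(V)-c_1(K_\Sigma)$, then $p^*\kappa\wedge p^*\sigma=0$, and
\[
 \int_X p^*\kappa\wedge\omega^m=\int_Xp^*\kappa\wedge\eta^m=v\,m!\int_\Sigma\kappa.
\]
This is \eqref{eq:degree}.

Finally, a smooth map $u:\mathbb P^1\to X$ lifts to the contractible universal cover, where $\omega$ becomes exact. Hence $\int u^*\omega=0$. If $u$ is pseudoholomorphic for a tame structure, then $u^*\omega$ is positive wherever $du\ne0$, so $u$ is constant.
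\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Sigma$ and $E$ from Proposition~\ref{prop:E}. For $n\ge5$, let $V$ be the direct sum of $E\oplus E$ and the trivial lattice bundle of rank $2n-10$. Then $V$ has rank $2n-2$, and $c_1(V)=2c_1(K_\Sigma)$. Lemma~\ref{lem:torus}, with $m=n-1$ and $v=9$, gives all the assertions.
\end{proof}

\section{Complements and scope}\label{sec:scope}

\subsection{The genus of the base}

We needed only that $\mu$ is odd, but its value is easy to find. Glue $(F,\varepsilon)$ over $S$ to $(F,-\varepsilon)$ over $\overline S$ by the reflection $D/\sqrt{77}$. By (b) and (c), the result is a flat oriented plane bundle over $\Sigma_0$ with Euler number $\mu$. Milnor's inequality \cite{Milnor58} says that the Euler number of a flat oriented plane bundle over a closed oriented surface of genus $h\ge1$ is at most $h-1$ in absolute value. Hence $\mu=1$, and Theorem~\ref{thm:main} holds with $g=2$.

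\subsection{An example in dimension eight}

In rank six, a unipotent boundary monodromy can be closed off with a single handle. This is enough to make the first Chern degree positive.

\begin{proposition}\label{prop:eight}
There is a closed aspherical symplectic manifold of real dimension eight with positive first Chern degree. It contains no nonconstant pseudoholomorphic sphere for any tame almost complex structure.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:torus}, it suffices to find a lattice bundle of rank six and degree greater than $2h-2$ over a closed oriented surface of some genus $h\ge2$.

\emph{The cap.} For a symmetric $3\times3$ matrix $Y$, write $U(Y)=\left(\begin{smallmatrix}\Id&Y\\0&\Id\end{smallmatrix}\right)$. Let $P\in\SL_3(\Z)$ be the companion matrix of $t^3-t-1$. Its eigenvalues $\lambda_i$ have product $1$ and none of them is $\pm1$, so $\lambda_i\lambda_j\ne1$ for all $i,j$. The map $Y\mapsto PYP^{\mathsf T}-Y$ is therefore invertible on rational symmetric matrices. Clearing denominators, we find an even integer $k>2$ and an integral symmetric $Y$ with $PYP^{\mathsf T}-Y=6k\Id$. In $\Sp(6,\Z)$ this says
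\[
 \left[\begin{pmatrix}P&0\\0&(P^{\mathsf T})^{-1}\end{pmatrix},\,U(Y)\right]=U(6k\Id).
\]
The two matrices in the bracket define a lattice bundle over a one-holed torus with boundary monodromy $U(6k\Id)$; we call it the cap. Both preserve the Lagrangian $\R^3\oplus0$. This Lagrangian thus extends over the whole cap, so its Maslov index is zero for either orientation.

\emph{The main piece.} Replace $B$ by $B'=\left(\begin{smallmatrix}2&-1\\-1&1\end{smallmatrix}\right)$ in the definition of $F$. The resulting bundle $F'$ over $S$ has boundary monodromy
\[
 AB'A^{-1}B'^{-1}=-\begin{pmatrix}1&6\\0&1\end{pmatrix}.
\]
Its eigenline $\ell'=\R\oplus0$ again sweeps out a M\"obius band, so we may orient $S$ to have $\mu'=\mu(F',\ell')\ge1$. Let $\alpha,\beta$ act on $\Z/2k$ by $j\mapsto j+1$ and $j\mapsto-j$. Their commutator is $j\mapsto j+2$. The associated $2k$-sheeted cover of $S$ is connected and has two boundary circles, each of degree $k$ over $\partial S$.

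Pull $F'^{\oplus3}$ and $\ell'^{\oplus3}$ back to this cover. The Maslov index is $6k\mu'$. After reordering coordinates, the Lagrangian is $\R^3\oplus0$, and each boundary monodromy is $U(6k\Id)$ because $k$ is even. We can therefore attach a cap to each boundary circle, matching the Lagrangians. The closed surface obtained has $2h-2=2k+2$. By (c), the lattice bundle over it has degree $3k\mu'\ge3k>2k+2$.
\end{proof}

\subsection{The remaining dimension}

A flat symplectic bundle of rank $2m$ over a surface of genus $g\ge2$ has degree at most $m(g-1)$, by Turaev's extension of Milnor's inequality; see \cite[\S3]{BILW05}. For the manifolds of Lemma~\ref{lem:torus}, the identity $c_1(X,\omega)=p^*c_1(K_\Sigma)$ therefore requires $m\ge4$, and positive first Chern degree requires $m\ge3$. Theorem~\ref{thm:main} and Proposition~\ref{prop:eight} attain these two bounds. Real dimension six is out of reach of this construction, and we make no claim about it.

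\begin{thebibliography}{99}
\raggedright
\small

\bibitem{Audibert23}
J.~Audibert,
\emph{Maximal representations in lattices of the symplectic group},
arXiv:2307.06791.

\bibitem{BDPP13}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell,
\emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension},
J. Algebraic Geom. \textbf{22} (2013), no.~2, 201--248.

\bibitem{BILW05}
M.~Burger, A.~Iozzi, F.~Labourie, and A.~Wienhard,
\emph{Maximal representations of surface groups: symplectic Anosov structures},
Pure Appl. Math. Q. \textbf{1} (2005), no.~3; arXiv:math/0506079.

\bibitem{BIW10}
M.~Burger, A.~Iozzi, and A.~Wienhard,
\emph{Surface group representations with maximal Toledo invariant},
Ann. of Math. (2) \textbf{172} (2010), 517--566.

\bibitem{FP16}
F.~Fanoni and M.~B.~Pozzetti,
\emph{Basmajian-type inequalities for maximal representations},
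arXiv:1611.00286.

\bibitem{Goldman88}
W.~M.~Goldman,
\emph{Topological components of spaces of representations},
Invent. Math. \textbf{93} (1988), 557--607.

\bibitem{MS12}
D.~McDuff and D.~Salamon,
\emph{$J$-holomorphic Curves and Symplectic Topology},
second edition, Amer. Math. Soc. Colloq. Publ., vol.~52, 2012.

\bibitem{Milnor58}
J.~Milnor,
\emph{On the existence of a connection with curvature zero},
Comment. Math. Helv. \textbf{32} (1958), 215--223.

\bibitem{Thurston76}
W.~P.~Thurston,
\emph{Some simple examples of symplectic manifolds},
Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\bibitem{Wu26}
J.~Wu,
\emph{Aspherical symplectic manifolds with positive first Chern degree},
arXiv:2610.34998 (2026).

\end{thebibliography}
\end{document}
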